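\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Mop}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Blow-up of periodic stagnation-point flows]{Blow-up of periodic stagnation-point flows of the three-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the unforced three-dimensional Navier-Stokes equations that are periodic in two directions and whose vertical velocity is linear in the vertical coordinate. Ohkitani and Gibbon observed numerically that such flows become singular, and Constantin proved this for zero viscosity. We prove it for positive viscosity. Blow-up occurs, at large Reynolds number, for every smooth datum that is invariant under rotation by a right angle and whose vertical strain rate has a unique, nondegenerate minimum on the axis of rotation. The blow-up time converges to the inviscid one as the viscosity vanishes, and the blow-up rate is found exactly.
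\end{abstract}

\maketitle

\noindent{\small 2020 {\it Mathematics Subject Classification.} {\it Primary:} 35B44, 35Q30.}

\section{Introduction}

The subject of this paper is the initial-value problem
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\gamma_t+u\cdot\nabla\gamma=\nu\Delta\gamma-\gamma^2+2\int_{\T}\gamma^2\,dx, &&t>0,\ x\in\T,\\
&\omega_t+u\cdot\nabla\omega=\nu\Delta\omega+\gamma\omega,\\
&\dv u=-\gamma,\qquad \curl u=\omega,\qquad \int_{\T}u\,dx=0,\\
&\gamma(0,x)=\gamma_0(x),\qquad \omega(0,x)=\omega_0(x),
\end{aligned}
\right.
\end{equation}
where $\T=\R^2/\mathbb{Z}^2$, $\nu\ge0$, and $\gamma_0,\omega_0$ have mean zero. The system governs the velocity fields
\begin{equation}\label{ansatz}
U(t,x,z)=\big(u_1(t,x),\,u_2(t,x),\,z\gamma(t,x)\big)
\end{equation}
that solve the unforced Navier-Stokes equations on $\T\times\R$, or the Euler equations if $\nu=0$. Such flows were introduced by G}ibbon, Fokas and Doering \cite{GFD} as models of stretched vortices. Here $\gamma$ is the vertical strain rate and $\omega$ is the vertical vorticity.

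If $\omega=0$ and $\gamma$ depends on $x_1$ alone, then \eqref{sys} reduces to the Proudman-Johnson equation
\[
v_{txx}+vv_{xxx}-v_xv_{xx}=\nu v_{xxxx},\qquad v_x=-\gamma,
\]
whose singularities were investigated in \cite{CISY}. Chen and Okamoto \cite{CO} proved that all its periodic solutions are global when $\nu>0$. Viscous blow-up is known when the convection term is removed \cite{BDS}, and for certain generalized versions in which it is weakened \cite{GJ}.

For the two-dimensional system, Ohkitani and Gibbon \cite{OG} computed solutions with $\gamma\to-\infty$ in finite time. They reported that the singularity appears to persist when $\nu>0$. Constantin \cite{Con} then proved blow-up for $\nu=0$ by integrating the first equation along particle paths, and the inviscid asymptotics were studied further in \cite{MLB}. Explicit Gaussian blow-up solutions exist for the radial problem in the plane, where the nonlocal term is absent; see \cite{GMS}, and \cite{Oh} for viscous axisymmetric flows. Singular Navier-Stokes flows that are linear in all variables are also known \cite{Mil}. In the periodic problem, viscosity destroys Constantin's formula. To our knowledge it has remained open whether \eqref{sys} has any singular solution with $\nu>0$.

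Our aim is to answer this question. Let the data be smooth and invariant under rotation by $\pi/2$, and assume that
\begin{equation}\label{A}
\gamma_0\text{ attains its minimum on $\T$ only at }x=0,\qquad\Delta\gamma_0(0)>0.
\end{equation}
We show that the solution blows up for all small $\nu>0$, and that its life span converges to the inviscid one ({\bf Theorem \ref{main}}). We also show that $(T-t)\min\gamma\to-1$ at the blow-up time $T$, while $\omega$ grows at most logarithmically ({\bf Theorem \ref{rate}}). The flows \eqref{ansatz} have infinite energy, so these results do not bear on the finite-energy regularity problem. We do not treat data without symmetry.

The method has parallels in the study of wave breaking for the $\mu$-Camassa-Holm and $\mu$-Degasperis-Procesi equations by Fu, Liu and Qu \cite{FLQ}. There the slope $u_x$ obeys a Riccati equation with a spatial average as a source, just as $\dv u$ does here. They analyze it through an integral Lyapunov function of the slope, namely the integral of $u_x^3$ from \cite{CE}, and by evaluating it along a selected curve. Conservation laws control the average. Here no conservation law controls $\int\gamma^2$. We evaluate the equation at the fixed point of the rotation. Our Lyapunov functions are integrals of a family of rational functions of the normalized slope (Lemma \ref{lyap}). For $\nu=0$ these reproduce Constantin's formula, and because they are convex, diffusion contributes with a favorable sign.

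It remains to show that viscosity does not flatten the minimum of $\gamma$. For this we prove that the flow leaves a shrinking disc around the origin whatever the solution does outside it. The proof uses the symmetrized Biot-Savart kernel of Elgindi and Jeong \cite{EJ}. Such an outflow damps high derivatives, a mechanism familiar from \cite{BSV}. Treating viscosity as a decaying perturbation in rescaled variables is also an established idea; see for instance \cite{Chen}. We need neither a blow-up profile nor a spectral analysis.

Section 2 contains the local theory, the kernel estimates and the Lyapunov functions. In Section 3 we identify the blow-up scenario and prove blow-up, first without and then with viscosity. Section 4 gives the rate. Appendix A recovers the three-dimensional flow and its pressure.

\medskip
\noindent{\it Notation.} We identify $\R^2$ with $\mathbb{C}$, write $r=|x|$, and regard functions on $\T$ as periodic functions on $\R^2$. The disc $\{r\le\rho\}$ is $B_\rho$. Integrals with no indicated domain are over $\T$. A function $f$ is {\it symmetric} if $f(ix)=f(x)$, and a vector field $V$ is symmetric if $V(ix)=iV(x)$. A smooth symmetric function is even, and its Hessian at $0$ is a multiple of the identity. {\it Initial data are always smooth, symmetric and of mean zero.}

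\section{Preliminaries}

We begin with the local theory.

\begin{prop}\label{local}
For each $\nu\ge0$, problem \eqref{sys} has a unique smooth solution on a maximal interval $[0,T_\nu)$, and this solution is symmetric. If $T_\nu<\infty$, then $\gamma$ is unbounded on $[0,T_\nu)\times\T$. If $t_*<T_0$, then $T_\nu>t_*$ for small $\nu$, and the solutions converge to the inviscid one in $C([0,t_*];C^n)$ for every $n$ as $\nu\to0$.
\end{prop}

\begin{proof}
This is the usual energy method \cite[Chapter 3]{MB}. For integers $n\ge3$, the product and commutator inequalities give, uniformly in $\nu$,
\[
\frac{d}{dt}\|(\gamma,\omega)\|_{H^n}\le C_n\|\nabla u\|_{L^\infty}\|(\gamma,\omega)\|_{H^n}.
\]
Existence follows. An $L^2$ estimate for differences gives uniqueness, and hence symmetry. If $\gamma$ is bounded on a finite time interval, so is $\omega$, by the maximum principle. The logarithmic inequality
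\[
\|\nabla u\|_{L^\infty}\le C\big(1+\|(\gamma,\omega)\|_{L^\infty}\big)\log\big(e+\|(\gamma,\omega)\|_{H^3}\big)
\]
then bounds every $H^n$ norm. Finally, as long as the viscous and inviscid solutions differ by at most $1$ in $H^3$, they are uniformly bounded in every $H^n$ and differ by $O(\nu)$ in $L^2$. Interpolation and continuity in time give the last assertion.
\end{proof}

For a bounded symmetric function $f:\R^2\to\mathbb{C}$, define
\[
\K f(x)=\frac1{2\pi}\int_{\R^2}\frac{x^3}{x^4-y^4}f(y)\,dy .
\]
By scaling,
\begin{equation}\label{C0}
|\K f(x)|\le C_0\,r\,\|f\|_{L^\infty},\qquad C_0=\frac1{2\pi}\int_{\R^2}\frac{dy}{|1-y^4|}<\infty .
\end{equation}

\begin{lemma}[cf.\ \cite{EJ}]\label{biot}
If $V$ is a smooth symmetric vector field on $\R^2$ with bounded gradient, then $\overline V=\K(\dv V-i\curl V)$. In particular $\K1=\bar x/2$.
\end{lemma}

\begin{proof}
The kernel is the average of $(x-i^jy)^{-1}$ over $j=0,1,2,3$. Truncating $f$ to large discs and passing to the limit, we get $2\partial_{\bar x}\K f=f$. Also $2\partial_{\bar x}\overline V=\dv V-i\curl V$. So the difference $H$ of the two sides is entire and $O(r)$, that is, $H=cx$. Since $H(ix)=-iH(x)$, we have $c=0$.
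\end{proof}

\begin{lemma}\label{onesided}
If $f$ is symmetric and $0\le f(y)\le \Theta(|y|)$ with $\Theta$ bounded, then
\[
\re\big(x\,\K f(x)\big)\le\int_0^r\Theta(\rho)\rho\,d\rho+\frac{r^4}{2}\int_r^\infty\Theta(\rho)\rho^{-3}\,d\rho .
\]
\end{lemma}

\begin{proof}
Let $\kappa(y)=\re\frac{x^4}{x^4-y^4}$. On a circle $|y|=\rho<r$, the function $\kappa$ is positive with mean $1$. On a circle $|y|=\rho>r$, put $\zeta=x^4/y^4=|\zeta|e^{i\vartheta}$. Then $\kappa=\partial_\vartheta\arg(1-\zeta)$ has mean zero, and it is negative exactly when $\cos\vartheta>|\zeta|$. At the ends of this arc, $|\arg(1-\zeta)|=\arcsin|\zeta|$. The negative and positive parts of $\kappa$ therefore both have mean $\frac1\pi\arcsin|\zeta|\le\frac12(r/\rho)^4$. Now integrate in $\rho$.
\end{proof}

Next we normalize the solution by its value at the origin. Fix a number $m_0>\max\gamma_0$, independent of $\nu$, and solve
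\begin{equation}\label{m}
m'=2\int\gamma^2\,dx-m^2,\qquad m(0)=m_0 .
\end{equation}
The solution is positive and exists on $[0,T_\nu)$. The function $g=m-\gamma$ satisfies
\[
g_t+u\cdot\nabla g=\nu\Delta g+g(g-2m),\qquad \int g\,dx=m .
\]
By the maximum principle $g>0$. Hence
\begin{equation}\label{upper}
\gamma<m,\qquad \|\omega(t)\|_{L^\infty}\le\|\omega(t_0)\|_{L^\infty}\exp\int_{t_0}^tm\,dt'\quad(t\ge t_0).
\end{equation}
Let $a(t)=g(t,0)$, introduce a new time $s$ by $ds=a\,dt$, and set
\begin{gather*}
\xi=\frac ga,\qquad \phi=1-\xi,\qquad \Omega=\frac\omega a,\qquad V=\frac ua,\qquad \mu=\frac ma=\int\xi\,dx,\\
\eps=\frac\nu a,\qquad b=\frac14\Delta\phi(s,0),\qquad\beta=4\eps b,\qquad\lambda=1-2\mu-\beta .
\end{gather*}
Then $\phi<1$, $\phi(s,0)=0$ and $\phi=br^2+O(r^4)$. Since $u(t,0)=0$, the equation for $g$ at the origin reads
\begin{equation}\label{a}
a_t=\lambda a^2,\qquad\text{so that}\qquad a_s=\lambda a,\quad\eps_s=-\lambda\eps .
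\end{equation}
With $\Lop=\partial_s+V\cdot\nabla-\eps\Delta$, the system becomes
\begin{equation}\label{resc}
\begin{gathered}
\Lop\phi=(1-\phi)(\phi-\beta),\qquad \Lop\Omega=-(\xi+\lambda-\mu)\Omega,\\
\dv V=\xi-\mu,\qquad\curl V=\Omega .
\end{gathered}
\end{equation}
Its divergence form is
\begin{equation}\label{divform}
\begin{aligned}
\xi_s+\dv(V\xi)&=\eps\Delta\xi+2\xi^2-(1+\mu-\beta)\xi,\\
\Omega_s+\dv(V\Omega)&=\eps\Delta\Omega-\lambda\Omega .
\end{aligned}
\end{equation}
At the origin, $\Delta(V\cdot\nabla\phi)=4b\dv V=4b(1-\mu)$. Applying $\Delta$ to the equation for $\phi$ therefore gives
\begin{equation}\label{b}
b_s=\mu b+4\eps b^2+\frac\eps4\Delta^2\phi(s,0).
\end{equation}

By \eqref{a}, blow-up follows if $\mu$ and $\beta$ stay small. To control $\mu$, we define, for $\phi\ge0$ and $k\ge1$, the Lyapunov functions
\[
I_k(s)=\int G(k,\xi(s,x))\,dx,\qquad G(k,\xi)=\frac{k\xi}{\big(1+(k-1)(1-\xi)\big)^2}.
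\]
Note that $I_1=\mu$.

\begin{lemma}\label{lyap}
Suppose that $\phi\ge0$ for $s_0\le s\le s_1$. Then, for $k\ge1$,
\[
I_k(s_1)\le I_{ke^{s_1-s_0}}(s_0)\exp\int_{s_0}^{s_1}\big(2ke^{s_1-s}\beta-\mu\big)\,ds .
\]
Equality holds if $\nu=0$.
\end{lemma}

\begin{proof}
We have $\beta\ge0$, since $\phi$ has a minimum at $0$. Put $N=1+(k-1)\phi\ge1$. Then
\[
kG_k=\Big(1-\frac{2k\phi}{N}\Big)G,\qquad \xi G_\xi=\Big(1+\frac{2(k-1)\xi}{N}\Big)G .
\]
Since $N=k-(k-1)\xi$, these identities give
\[
-kG_k-\xi\phi\,G_\xi+\xi G=0,\qquad 0\le\xi G_\xi\le2kG .
\]
Moreover $G_{\xi\xi}\ge0$, because $\xi$ and $N^{-2}$ are nonnegative, nondecreasing and convex in $\xi\in[0,1]$. Let $\hat k(s)=ke^{s_1-s}$. Using $\Lop\xi=-\xi\phi+\beta\xi$ and integrating by parts, we obtain
\[
\frac{d}{ds}I_{\hat k(s)}(s)=\int\big(\beta\xi G_\xi-\mu G-\eps G_{\xi\xi}|\nabla\xi|^2\big)\,dx\le(2\hat k\beta-\mu)I_{\hat k(s)}(s).
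\]
If $\nu=0$, then $\eps=\beta=0$ and this is an equality.
\end{proof}

\begin{lemma}\label{size}
Fix $s$, and let $c_1,c_2>0$ and $0<\rho<1/2$.

{\rm(i)} If $\phi\ge c_1r^2$ on $B_\rho$ and $\phi\ge c_2$ on $\T\setminus B_\rho$, then for $k>1$
\[
I_k\le\frac{\pi k}{c_1(k-1)}+\frac{k}{c_2^2(k-1)^2}.
\]

{\rm(ii)} If $b>0$ and $\phi>0$ on $\T\setminus\{0\}$, then $I_k\to\pi/b$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Part (i) follows from $\int_{\R^2}(1+cr^2)^{-2}dx=\pi/c$. In (ii), $\phi\ge cr^2$ on $[-\frac12,\frac12]^2$ for some $c>0$. Substitute $x=y/\sqrt k$ and use dominated convergence.
\end{proof}

\section{Blow-up solutions}

We first show that a singularity can arise only through vertical compression.

\begin{theorem}\label{scen}
If $\nu\ge0$ and $T_\nu<\infty$, then $\liminf_{t\uparrow T_\nu}\min_x\gamma(t,x)=-\infty$.
\end{theorem}

\begin{proof}
Suppose that $\gamma\ge-K$ on $[0,T_\nu)$. As $\gamma$ has mean zero, $\int|\gamma|\,dx\le2K$. By \eqref{upper}, $|\gamma|\le K+m$. So \eqref{m} gives $m'\le4K(K+m)$, and $\gamma$ is bounded. This contradicts Proposition \ref{local}.
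\end{proof}

\subsection{Blow-up for the Euler equations}

The finiteness of $T_0$ in the next theorem is due to Constantin \cite{Con}. We give a short proof because the other conclusions are needed below.

\begin{theorem}\label{euler}
Let $\nu=0$ and assume \eqref{A}. Then $T_0<\infty$. For every $t<T_0$ we have $b>0$, and $\phi>0$ on $\T\setminus\{0\}$. As $t\uparrow T_0$,
\[
a\to\infty,\qquad b\to\infty,\qquad\|\Omega\|_{L^\infty}\to0,\qquad\sup_{k\ge1}I_k\to0 .
\]
\end{theorem}

\begin{proof}
Take $s=0$ at $t=0$. Along particle paths $\phi$ solves the logistic equation, so it stays positive away from the origin. Thus $0<\mu\le1$. Put $E(s)=\exp\int_0^s\mu$. By \eqref{upper}, \eqref{a}, \eqref{b} and Lemma \ref{lyap},
\begin{gather*}
a=a(0)e^sE^{-2},\qquad b=b(0)E,\qquad\|\omega\|_{L^\infty}\le\|\omega_0\|_{L^\infty}E,\\
E(s)\,I_k(s)=I_{ke^s}(0).
\end{gather*}
If $s$ stayed bounded on $[0,T_0)$, then $a$ would stay between two positive constants. We would have $T_0<\infty$ and $\gamma\ge-a$ bounded below, contrary to Theorem \ref{scen}. So $s$ ranges over $[0,\infty)$.

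Taking $k=1$ and using Lemma \ref{size}(ii), we find $E_s=I_{e^s}(0)\to\pi/b(0)$. Hence $E\sim\pi s/b(0)$, and $T_0=\int_0^\infty a^{-1}ds<\infty$. The four limits follow from the displayed formulas, since $\sup_kI_k(0)<\infty$.
\end{proof}

\subsection{Blow-up for the Navier-Stokes equations}

The following is the main result of the paper.

\begin{theorem}\label{main}
Assume \eqref{A}. There is $\nu_0>0$, depending on the data, such that $T_\nu<\infty$ for $0<\nu\le\nu_0$. Moreover $T_\nu\to T_0$ as $\nu\to0$.
\end{theorem}

The proof rests on the next proposition, which says that a sufficiently concentrated solution stays concentrated. Set
\[
\delta=\frac1{100(1+C_0)},\qquad h=\eps^{1/50},\qquad P=\frac{r^3}{h^{12}} .
\]

\begin{prop}\label{trap}
For every $M\ge1$ there is $\eps_*>0$ with the following property. Suppose that at some time, labelled $s=0$, we have $0<\eps\le\eps_*$ and
\begin{gather}
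\|\phi\|_{C^6}+\|\Omega\|_{C^6}\le M,\qquad \phi\ge r^2/M\ \text{ on }[-\tfrac12,\tfrac12]^2,\label{i1}\\
b\ge2000,\qquad\|\Omega\|_{L^\infty}\le\delta,\qquad\sup_{k\ge1}I_k\le1/200.\label{i2}
\end{gather}
Then, for the rest of the life span of the solution,
\begin{equation}\label{H}
\mu\le\frac1{100},\qquad1000\le b\le\frac1h,\qquad0\le\phi\le\max\{P,h^{18}\}.
\end{equation}
In addition $|b_s-\mu b|\le h^{30}$, and $\mu\le4/b$ whenever $e^s>h(0)^{-44}$.
\end{prop}

\begin{proof}
Constants $C$ depend only on $M$, and $h(0)$ is taken small in terms of $M$. At $s=0$, symmetry and \eqref{i1} give
\begin{equation}\label{init}
\phi+|\Omega-\Omega(0,0)|\le Cr^2<\max\{P,h^{18}\}.
\end{equation}
So \eqref{H} holds at $s=0$.

Suppose that \eqref{H} holds on an interval $[0,s^*]$ within the life span, where $s^*\ge0$. We shall show that its inequalities are strict there, except for $\phi(s,0)=0$. Since $b>0$ and $\phi<1$, they then persist a little beyond $s^*$, and \eqref{H} follows by continuity.

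On $[0,s^*]$ we have
\begin{equation}\label{basic}
0\le\beta\le4h^{49},\qquad0.97\le\lambda\le1,\qquad h_s=-\frac{\lambda}{50}h .
\end{equation}
In particular $h$ decreases exponentially. The coefficient $q=\xi+\lambda-\mu$ in \eqref{resc} is at least $0.96$, so $|\Omega|\le\delta$ by the maximum principle.

\medskip
\noindent{\it Step 1. Outflow.} Let $0<r\le h^4$ and $\theta=r/h^4$, so that $P=\theta^3$. By Lemma \ref{biot} and \eqref{C0},
\[
x\cdot V\ge\frac{1-\mu}{2}r^2-\re(x\,\K\phi)-C_0\delta r^2 .
\]
Apply Lemma \ref{onesided} with $\Theta(\rho)=h^{18}+\min\{1,\rho^3/h^{12}\}$. This gives
\[
\frac{\re(x\,\K\phi)}{r^2}\le h^{18}+\frac{\theta^3}5+\Big(\frac34\theta^2-\frac12\theta^3\Big).
\]
For $\theta\ge0$ we have $\frac94\theta^2-\frac{19}{10}\theta^3\le\frac{675}{1444}<0.47$. Therefore
\[
\frac{3\,x\cdot V}{r^2}\ge1.485-0.47-P-0.03-3h^{18}\ge0.98-P .
\]
Since $P_s=\frac{12}{50}\lambda P$ and $\eps\Delta P=9h^{38}r$, we conclude that
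\begin{equation}\label{LP}
\Lop P\ge(1.2-P)P-9h^{38}r\qquad\text{on }B_{h^4}.
\end{equation}

\medskip
\noindent{\it Step 2. The vorticity near the origin.} Let $\Omega_*(s)$ solve
\[
\Omega_*'=-(1+\lambda-\mu)\Omega_*,\qquad\Omega_*(0)=\Omega(0,0),
\]
and put $\psi=\Omega-\Omega_*$. Then $|\Omega_*|\le\delta$, $|\psi|\le2\delta$, and
\[
(\Lop+q)\psi=\Omega_*\phi .
\]
By \eqref{H}, \eqref{basic} and \eqref{LP}, on $B_{h^4}$,
\[
(\Lop+q)(P+h^{18})\ge0.96(P+h^{18})-9h^{42}-0.36h^{18}>|\Omega_*|\phi .
\]
Also $|\psi|<P+h^{18}$ for $r\ge h^4$, and at $s=0$ by \eqref{init}. The comparison principle yields
\begin{equation}\label{psi}
\max\{\phi,|\psi|\}\le\min\{1,\,P+h^{18}\}\qquad\text{on }\R^2 .
\end{equation}

\medskip
\noindent{\it Step 3. A rough global bound.} Let $Y$ and $Y_1$ be the $\dot H^6$ and $\dot H^7$ norms of $(\xi,\Omega)$. The functions $\xi$, $\Omega$ and $V$ are uniformly bounded, and $\|V\|_{H^6}\le C(1+Y)$. From \eqref{divform}, the Moser product inequality and Young's inequality,
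\[
(Y^2)_s\le-\eps Y_1^2+C\eps^{-1}(1+Y^2).
\]
Interpolation with $L^2$ gives $Y\le CY_1^{6/7}$. So $Y$ decreases whenever $Y\ge C\eps^{-6}$. As $\eps$ is decreasing, we get $Y\le C\eps^{-6}$, and hence
\begin{equation}\label{rough}
\|\phi\|_{C^4}+\|\psi\|_{C^4}\le Ch^{-300}.
\end{equation}

\medskip
\noindent{\it Step 4. Fourth derivatives near the origin.} We claim that
\begin{equation}\label{four}
|\nabla^4\phi|\le Ch^{-19}\qquad\text{on }B_{h^5}.
\end{equation}
Write $x=h^5y$ and $F=(\Phi,\Psi)(s,y)=(\phi,\psi)(s,x)$. Then
\begin{equation}\label{F}
\Mop\Phi=(1+\beta)\Phi-\Phi^2-\beta,\qquad
\Mop\Psi=-(1+\lambda-\mu)\Psi+\Phi\Psi+\Omega_*\Phi,
\end{equation}
where $\Mop=\partial_s+W\cdot\nabla_y-h^{40}\Delta_y$. By Lemma \ref{biot},
\[
W=\Big(c+\frac i2\Omega_*\Big)y-Z,\qquad c=\frac{1-\mu}2+\frac\lambda{10}\ge0.59,\qquad\overline Z=\K(\Phi+i\Psi).
\]
By \eqref{psi}, $|F(y)|\le C\min\{1,h^3(1+|y|)^3\}$. Split the integral defining $Z$ at radius $4$. For $|y|\le2$, the inner part is $O(h^3)$ by \eqref{C0}, and the outer part is at most
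\[
C\int_4^\infty\rho^{-3}\min\{1,h^3\rho^3\}\,d\rho\le Ch^2 .
\]
Thus
\begin{equation}\label{small}
|F|+|Z|\le Ch^2\quad\text{on }B_2,\qquad W\cdot y>0\quad\text{for }1\le|y|\le2 .
\end{equation}

Fix radii $1\le\rho<\rho'\le2$, and put $\rho''=(\rho+\rho')/2$ and $X=1+\|F\|_{C^4(B_{\rho'})}$. Constants may now depend on these radii. Let $\sigma=1/200$. By \eqref{small} and interpolation of H\"older norms,
\[
\|F\|_{C^\tau(B_{\rho'})}\le Ch^{2-\tau/2}X^{\tau/4},\qquad0\le\tau\le4 .
\]
The interior Schauder estimate for $2\partial_{\bar y}\overline Z=\Phi+i\Psi$, together with \eqref{small}, bounds $|\nabla^jZ|$ on $B_{\rho''}$ by the same expression with $\tau=j-1+\sigma$, for $1\le j\le4$. Since $X\le Ch^{-300}$ by \eqref{rough}, on $B_{\rho''}$ we have
\[
\sum_{j=1}^4|\nabla^jZ||\nabla^{5-j}F|+|\nabla^4(\Phi^2)|+|\nabla^4(\Phi\Psi)|\le Ch^{2-\sigma/2}X^{1+\sigma/4}\le Ch^{3/2}X .
\]

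Let $D_\iota$ run through the fourth-order partial derivatives of $\Phi$ and $\Psi$, and put $|D|=\max_\iota|D_\iota|$. Differentiate \eqref{F} four times. The term $cy$ in $W$ produces the damping $4cD_\iota$. The rotation and the coupling $\Omega_*\Phi$ contribute at most $2\delta|D|$ and $\delta|D|$. Hence, on $B_{\rho''}$,
\begin{equation}\label{D}
|\Mop D_\iota+d_\iota D_\iota|\le3\delta|D|+Ch^{3/2}X,\qquad d_\iota\ge4c-1-\beta\ge1.35 .
\end{equation}
Let $\chi$ be the square of a smooth, radial, nonincreasing cutoff that equals $1$ on $B_\rho$ and is supported in $B_{\rho''}$. Then $|\nabla\chi|^2\le C\chi$, and $W\cdot\nabla\chi\le0$ by \eqref{small}. Put $Q(s)=\max_y\chi|D|$.

Consider a point and an index at which $Q>0$ is attained, say with $D_\iota>0$. There $\chi\nabla D_\iota=-D_\iota\nabla\chi$, and
\[
\partial_s(\chi D_\iota)\le\Mop(\chi D_\iota)=\chi\Mop D_\iota+D_\iota W\cdot\nabla\chi+h^{40}D_\iota\Big(\frac{2|\nabla\chi|^2}{\chi}-\Delta\chi\Big).
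\]
The case $D_\iota<0$ is the same with the sign changed. With \eqref{D}, the Lipschitz function $Q$ therefore satisfies
\[
Q_s\le-Q+Ch^{3/2}X\quad\text{a.e.},\qquad Q(0)\le Ch(0)^{20}.
\]

Suppose that $X\le Ch^{-j}$ on $[0,s^*]$ for an integer $0\le j\le300$. Since $(h^{1-j})_s\ge-h^{1-j}/50$, comparison gives $Q\le Ch^{1-j}$. If $j\ge1$, it follows that
\[
1+\|F\|_{C^4(B_\rho)}\le Ch^{-(j-1)}.
\]
Starting from \eqref{rough}, apply this for $j=300,299,\dots,0$, with $\rho'=1+\frac{j+1}{301}$ and $\rho=1+\frac j{301}$. The last step gives $|D|\le Ch$ on $B_1$, which proves \eqref{four}.

\medskip
\noindent{\it Step 5. The bounds on $b$.} By \eqref{b} and \eqref{four},
\[
|b_s-\mu b|\le4h^{48}+Ch^{31}\le h^{30}.
\]
So $b\ge2000-Ch(0)^{30}>1000$. Since $\mu\le0.01$ and $\lambda/50\ge0.019$, the product $bh$ is decreasing, and thus $b<1/h$. Moreover,
\begin{equation}\label{logb}
\Big|\log\frac{b(s_1)}{b(s_0)}-\int_{s_0}^{s_1}\mu\,ds\Big|\le\frac1{100},\qquad0\le s_0\le s_1\le s^* .
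\end{equation}

\medskip
\noindent{\it Step 6. The bounds on $\phi$.} As $\phi$ is even, Taylor's formula and \eqref{four} give $|\phi-br^2|\le Ch^{-19}r^4\le r^2$ on $B_{h^{10}}$. Hence
\begin{equation}\label{inner}
0.999\,br^2\le\phi\le2h^{19}<h^{18}\qquad\text{on }B_{h^{10}}.
\end{equation}
For $r\ge h^4$ we have $\phi<1\le P$. Suppose that $\phi=P$ at some point with $h^{10}<r<h^4$. Then $s>0$ by \eqref{init}, and \eqref{H} forces $\Lop\phi\ge\Lop P$ at that point. But $9h^{38}r\le9h^{30}P$ there, so \eqref{LP} gives
\[
\Lop P>(1-P)P\ge(1-P)(P-\beta)=\Lop\phi .
\]
This contradiction shows that the upper bound on $\phi$ in \eqref{H} is strict.

Next we show that
\begin{equation}\label{outer}
\phi>h^{21}\qquad\text{on }\T\setminus B_{h^{10}} .
\end{equation}
This holds at $s=0$ by \eqref{i1}, and on the circle $r=h^{10}$ by \eqref{inner}. At a first point of equality we would have $\Lop\phi\le(h^{21})_s<0$. On the other hand, $\Lop\phi=(1-h^{21})(h^{21}-\beta)>0$ there. So \eqref{outer} holds, and $\phi>0$ away from the origin.

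\medskip
\noindent{\it Step 7. The bound on $\mu$.} Let $0\le s_0\le s_1\le s^*$, and suppose that $k:=e^{s_1-s_0}\le h(s_0)^{-44}$. By \eqref{basic},
\[
\int_{s_0}^{s_1}2e^{s_1-s}\beta\,ds\le8k\,h(s_0)^{49}\le8h(0)^5 .
\]
Lemma \ref{lyap} then gives
\begin{equation}\label{mu}
\mu(s_1)\le1.01\,I_k(s_0)\exp\Big(-\int_{s_0}^{s_1}\mu\,ds\Big).
\end{equation}
If $e^{s_1}\le h(0)^{-44}$, take $s_0=0$. Then \eqref{i2} gives $\mu(s_1)<1/100$.

Otherwise, by continuity there is $s_0\in(0,s_1)$ with $k=h(s_0)^{-44}$. By Lemma \ref{size}(i), \eqref{inner}, \eqref{outer} and $b\le1/h$,
\[
I_k(s_0)\le\frac{3.2}{b(s_0)}+2h(s_0)^2\le\frac{3.3}{b(s_0)} .
\]
Combining this with \eqref{mu} and \eqref{logb}, we get $\mu(s_1)\le4/b(s_1)<1/100$.

All the inequalities in \eqref{H} have now been improved. The two additional assertions were obtained in Steps 5 and 7.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
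Superscripts indicate the viscosity. By Theorem \ref{euler}, for every $t_*<T_0$ close enough to $T_0$, the inviscid solution satisfies \eqref{i2} at time $t_*$ with strict inequalities. At that time $\phi^0\ge cr^2$ on $[-\frac12,\frac12]^2$ for some $c>0$.

Fix such a $t_*$ and let $\nu\to0$. By Proposition \ref{local} and \eqref{m}, at time $t_*$ we have $a^\nu\to a^0$ and $(\phi^\nu,\Omega^\nu)\to(\phi^0,\Omega^0)$ in $C^6$. Both $\phi^\nu$ and $\phi^0$ vanish to second order at the origin, and $\xi^0>0$. So $\phi^\nu/\phi^0\to1$ and $\xi^\nu/\xi^0\to1$ uniformly on $\T\setminus\{0\}$. It follows that $I_k^\nu/I_k^0\to1$ uniformly in $k\ge1$.

Thus for small $\nu$ the viscous solution satisfies \eqref{i1} and \eqref{i2} at time $t_*$, with $M$ independent of $\nu$. Also $\eps=\nu/a^\nu(t_*)\le\eps_*$. Proposition \ref{trap}, \eqref{basic} and \eqref{a} now give
\[
a^\nu_t\ge0.97\,(a^\nu)^2\qquad\text{on }[t_*,T_\nu).
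\]
Therefore, for small $\nu$,
\[
t_*<T_\nu\le t_*+\frac{2}{a^0(t_*)}<\infty .
\]
Since $a^0(t_*)\to\infty$ as $t_*\uparrow T_0$, this also shows that $T_\nu\to T_0$.
\end{proof}

\begin{remark}
Condition \eqref{A} holds for $\gamma_0=-\cos2\pi x_1-\cos2\pi x_2$, and it places no restriction on $\omega_0$. If $(\gamma,\omega)$ solves \eqref{sys} with viscosity $\nu$, then $A(\gamma,\omega)(At,x)$ solves it with viscosity $A\nu$. So for any fixed viscosity, all sufficiently large multiples of a datum satisfying \eqref{A} blow up.
\end{remark}

\begin{remark}
The dimension enters the Lyapunov argument through Lemma \ref{size}. If $\phi$ depends on one variable and has a nondegenerate minimum, then $I_k$ grows like $\sqrt k$, and Lemma \ref{lyap} no longer makes $\mu$ small. This is consistent with the global existence theorem of \cite{CO}.
\end{remark}

\section{Blow-up rate}

Finally we determine how fast these solutions become singular.

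\begin{theorem}\label{rate}
Assume \eqref{A}, let $\nu>0$ be sufficiently small, and write $T=T_\nu$. Then $\min_x\gamma(t,x)=\gamma(t,0)$ for $t$ near $T$, and
\[
\lim_{t\uparrow T}(T-t)\min_x\gamma(t,x)=-1,\qquad\lim_{t\uparrow T}(T-t)\max_x\gamma(t,x)=0 .
\]
Moreover $\|\omega(t)\|_{L^\infty}=O(|\log(T-t)|)$ as $t\uparrow T$.
\end{theorem}

\begin{proof}
Proposition \ref{trap} applies from the time $t_*$ in the preceding proof. Since $\gamma=a(\mu-\xi)$ and $0<\xi\le1=\xi(s,0)$,
\begin{equation}\label{minmax}
\min_x\gamma=\gamma(t,0)=-a(1-\mu),\qquad0\le\max_x\gamma\le a\mu .
\end{equation}
The function $a$ is increasing, so Theorem \ref{scen} gives $a\to\infty$. As $a_s=\lambda a\le a$, we have $s\to\infty$. Also $\beta\le4h^{49}\to0$.

We claim that $\mu\to0$. If $\int_0^\infty\mu\,ds=\infty$, then $b\to\infty$ by \eqref{logb}, and $\mu\le4/b$ for large $s$. Suppose instead that the integral is finite. Integrating \eqref{divform} over $\T$ shows that $\mu_s$ is bounded, so again $\mu\to0$.

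Consequently $(1/a)_t=-\lambda\to-1$, and $(T-t)a\to1$. The two limits follow from \eqref{minmax}.

For large $s$ we have $b_s\le\mu b+h^{30}\le5$. Since $m\,dt=\mu\,ds$, the estimates \eqref{upper} and \eqref{logb} give $\|\omega\|_{L^\infty}\le Cb\le C(1+s)$. Finally $0.97s\le\log(a/a(t_*))$, so $s=O(|\log(T-t)|)$.
\end{proof}

\section*{Appendix A. The three-dimensional flow}

We recall from \cite{GFD,OG} how \eqref{sys} is related to the equations
\begin{equation*}\tag{A.1}
U_t+(U\cdot\nabla_{x,z})U+\nabla_{x,z}\,p=\nu\Delta_{x,z}U,\qquad\nabla_{x,z}\cdot U=0 .
\end{equation*}
Let $(\gamma,\omega)$ be a smooth symmetric solution of \eqref{sys}. The curl of the field $u_t+u\cdot\nabla u-\nu\Delta u$ equals
\[
\omega_t+u\cdot\nabla\omega-\gamma\omega-\nu\Delta\omega=0 .
\]
This field is odd, so it also has mean zero. Hence it equals $-\nabla\tilde p$ for a smooth periodic function $\tilde p(t,x)$. The velocity \eqref{ansatz} and the pressure
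\[
p(t,x,z)=\tilde p(t,x)-z^2\int\gamma^2\,dx
\]
then satisfy (A.1). Indeed, the vertical momentum equation is $z$ times the first equation of \eqref{sys}.

The coefficient of $z^2$ in the pressure is not a free parameter. Let $U$ be any smooth solution of (A.1) of the form \eqref{ansatz}, periodic in $x$. The horizontal equations show that $\nabla_xp$ does not depend on $z$. By the vertical equation, $\gamma_t+u\cdot\nabla\gamma+\gamma^2-\nu\Delta\gamma$ is therefore independent of $x$. Since $\dv u=-\gamma$, its mean is $2\int\gamma^2dx$.

Theorems \ref{main} and \ref{rate} thus give solutions of the unforced Navier-Stokes equations on $\T\times\R$ that start from smooth data and whose vertical velocity on the axis satisfies
\[
\lim_{t\uparrow T}(T-t)\,U_3(t,0,z)=-z .
\]

\end{document}
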